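\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newcommand{\p}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tra}{{\sf T}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\title{\bf Modified level-set equations without\\ iteration or localized doubling of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent A source term proportional to the unknown can be added to the linear transport equation in order to control the gradient of a level-set function without moving its zero set. Bothe, Fricke and Soga proved that the modified equation has a smooth solution near the interface for all time, that it has a viscosity solution on the whole domain, and that the two agree near the interface. We give short proofs of all three results. For the first, an exact identity shows that the characteristic map never degenerates on the interface. This replaces an infinite iteration in time, and it covers interfaces that touch the boundary at no extra cost. For the second, the barriers are verified by differentiating along particle paths. For the third, one explicit test function replaces a localized doubling of variables.
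\end{abstract}

\section{Introduction}

Consider a fluid that moves with velocity $v(t,x)$ in a bounded connected open set $\Omega\subset\R^3$, and let $X(t,\tau,\xi)$ be the position at time $t$ of the particle found at $\xi$ at time $\tau$. If every particle keeps its initial label $\phi^0$, the labels at time $t$ are
\[
f(t,x):=\phi^0(X(0,t,x)).
\]
For smooth data, $f$ solves the linear transport equation $\cL f=0$, where
\[
\cL:=\p_t+v\cdot\nabla .
\]
In the level-set description of two-phase flow, the interface between the fluids is the zero set of $f$. We write
\[
\Sigma(t):=\{x\in\Omega\mid f(t,x)=0\}=X(t,0,\Sigma(0)),\qquad
\cS:=\bigcup_{t\ge0}\big(\{t\}\times\Sigma(t)\big).
\]

The flow can make $|\nabla f|$ very large or very small on $\cS$, which spoils numerical approximations of the normal and the curvature. One remedy is to reinitialize $f$ from time to time \cite{SSO}. Another, proposed by Roisman and studied in \cite{F,H}, is to solve
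\begin{equation}\label{mod}
\cL\phi=\phi\,R(t,x,\nabla\phi),\qquad \phi(0,\cdot)=\phi^0,
\end{equation}
with a suitable $R$. As in Bothe, Fricke and Soga \cite{BFS}, we take $R$ to be one of
\[
R_1(t,x,p):=\frac{\langle\nabla v(t,x)p,p\rangle}{|p|^2},\qquad R_2(t,x,p):=\beta-|p|,
\]
where $\beta>\alpha\ge\sup|R_1|$. The main results of \cite{BFS} are the following.
\begin{enumerate}
\item[(i)] Problem \eqref{mod} has a unique $C^2$-solution in a neighborhood of $\cS$. Its zero set is $\cS$, and there $|\nabla\phi|$ is conserved (for $R_1$) or stays between fixed positive bounds (for $R_2$).
\item[(ii)] After a cut-off of $R$, there is a unique continuous viscosity solution on $[0,\infty)\times\bar\Omega$, with the same zero set.
\item[(iii)] The two solutions coincide in a neighborhood of $\cS$.
\end{enumerate}

The aim of this paper is to prove (i)--(iii) by simpler arguments. Theorem \ref{T1} below contains Theorems 2.2--2.4 of \cite{BFS}, and Theorems \ref{T2} and \ref{T3} contain the theorems of \cite{BFS} with the same numbers. No result of \cite{BFS} is used.

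The difficulty in (i) is to invert the characteristic map for all times. In \cite{BFS} the variational equations are estimated to find a uniform time step, injectivity is proved on one step, and the construction is restarted infinitely often. An exhaustion of $\Omega$ is added when the interface touches $\p\Omega$. We observe instead that the Jacobian matrix can never be singular on the interface: Cauchy's strip condition forces a vector in its kernel to be tangent to $\Sigma(0)$, and on such vectors the matrix acts as the derivative of the flow $X$. No estimate of the Jacobian and no time step are needed. For (ii) we follow \cite{BFS} in applying Perron's method between exponentially rescaled copies of $f$, but we check the barriers without mollification or case distinction. For (iii), \cite{BFS} changes the unknown and doubles the variables with a penalty built from $e^{\mu t}\phi$. We keep the weight $e^{\mu t}\phi$ and drop the rest, since a perturbation of the smooth solution can itself serve as a test function.

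We close with the relation to other work. Hamamuki \cite{H} studied viscosity solutions of such modified equations in the whole space and obtained their differentiability on the interface. Bothe and Soga \cite{BS} proved analogues of (i)--(iii) for the velocity extension method, building on the ideas of \cite{BFS}. We know of no proof of (i) or (iii) other than that of \cite{BFS}. Our general tools are classical. The computation of $|\nabla\phi|$ on $\cS$ is that of \cite{F,BFS}. The passage from local to global injectivity is the argument behind the tubular neighborhood theorem (cf.\ the generalized inverse function theorem in \cite[Chapter 1]{GP}). Testing with a smooth solution and localizing by a weight are standard devices for viscosity solutions (cf.\ \cite{BCD}). The two appendices prove the textbook facts about characteristics and comparison in the exact form that we use.

\section{Classical solution in a tubular neighborhood of the level-set}

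We work under the hypotheses of \cite{BFS}:
\begin{itemize}
\item[(H1)] $v\in C^0([0,\infty)\times\bar\Omega;\R^3)$ is locally Lipschitz in $x\in\bar\Omega$, and $\p_tv$, $\nabla v$, $\p_t\nabla v$, $\nabla^2v$, $\nabla^3v$ are continuous on $[0,\infty)\times\Omega$;
\item[(H2)] $\pm v(t,x)\in T_{\p\Omega}(x)$ for $t\ge0$ and $x\in\p\Omega$, where
\[
T_K(x):=\{y\mid \liminf_{h\to0+}h^{-1}{\rm dist}(x+hy,K)=0\};
\]
\item[(H3)] $\nabla v=(\p_jv_i)_{ij}$ is bounded on $[0,\infty)\times\Omega$.
\end{itemize}

\noindent{\bf Remark.} The derivative $\p_t\nabla v$ is not named separately in \cite{BFS}, but Appendix 1 there requires it by taking the Hamiltonian to be $C^1$ in all variables. We use it only to obtain $\p_t^2\phi$ when $R=R_1$, and for that it is needed. Indeed, for a one-dimensional flow \eqref{mod} reads $\phi\,\p_1v_1=\cL\phi$, so $\phi\in C^2$ forces $\p_1v_1\in C^1$ wherever $\phi\ne0$.
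\medskip

We put $v(t,x):=v(0,x)$ for $t<0$. Nagumo's theorem \cite[\S16]{Am} says that if $K$ is closed and $g$ is continuous with $g(t,x)\in T_K(x)$ for $x\in K$, then $x'=g(t,x)$ has a local forward solution in $K$ from every point of $K$. Apply it to $K=\p\Omega$ in both time directions. Together with Lipschitz uniqueness, it shows that $X$ is defined and continuous on $\R\times\R\times\bar\Omega$ and leaves $\p\Omega$ and $\Omega$ invariant. Each $X(t,\tau,\cdot)$ is a $C^1$-diffeomorphism of $\Omega$.

Let $\phi^0\in C^2(\Omega)$ satisfy $\nabla\phi^0\neq0$ on $\Sigma(0)$. Only its values near $\Sigma(0)$ will matter. We do not assume that $\Sigma(0)$ is compact, so the interface may reach $\p\Omega$.

By a {\it tubular neighborhood} we mean a relatively open set $\Theta\subset[0,\infty)\times\Omega$ that contains $\cS$. If $\Sigma(0)$ is compact, then
\[
\ep(t):={\rm dist}\big(\cS\cap([0,t]\times\Omega),\ ([0,\infty)\times\R^3)\setminus\Theta\big)
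\]
is positive and nonincreasing, and the slice of $\Theta$ at time $t$ contains the $\ep(t)$-neighborhood of $\Sigma(t)$. This is the property required in \cite[\S2.1]{BFS}. If the interface reaches $\p\Omega$, the same holds for every compact piece of $\Sigma(0)$, as required in \cite[\S2.2]{BFS}.

\subsection{The characteristic system}

Equation \eqref{mod} is $\p_t\phi+H(t,x,\nabla\phi,\phi)=0$ with $H(t,x,p,z):=v\cdot p-zR$. Its characteristic system is
\begin{equation}\label{char}
\left\{
\begin{aligned}
x'&=H_p=v-zR_p, & x(0)&=\xi,\\
p'&=-H_x-H_zp=-(\nabla v)^\tra p+Rp+zR_x,\quad & p(0)&=\nabla\phi^0(\xi),\\
z'&=p\cdot H_p-H=z(R-p\cdot R_p), & z(0)&=\phi^0(\xi),
\end{aligned}
\right.
\end{equation}
posed in the region $x\in\Omega$, $p\ne0$. The right-hand side is continuous, and it is $C^1$ in $(x,p,z)$. Hence the maximal solution $(x,p,z)(t,\xi)$ is a $C^1$-function on an open set $D\subset\R\times\Omega$. Put
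\[
F(t,\xi):=(t,x(t,\xi)).
\]
The following lemma is Cauchy's method of characteristics \cite[\S3.2]{Ev}. Its proof is recalled in Appendix 1.

\begin{Lemma}\label{L1}
{\rm(a)} The strip condition $\nabla_\xi z=(D_\xi x)^\tra p$ holds on $D$.

{\rm(b)} Let $F$ be an injective local diffeomorphism on an open set $U_0\subset D$, and let $U:=\{(t,\xi)\mid t\ge0,\ [0,t]\times\{\xi\}\subset U_0\}$. Then $\Theta:=F(U)$ is relatively open in $[0,\infty)\times\Omega$, the function $\phi:=z\circ F^{-1}$ is the only $C^2$-solution of \eqref{mod} on $\Theta$, and $\nabla\phi=p\circ F^{-1}$.
\end{Lemma}

\subsection{Existence, with or without a contact line}

\begin{Thm}\label{T1}
Let $R=R_1$, or let $R=R_2$ and $\beta-\alpha\le|\nabla\phi^0|\le\beta+\alpha$ on $\Sigma(0)$. Then there is a tubular neighborhood $\Theta$ on which \eqref{mod} has exactly one $C^2$-solution $\phi$. Its zero set is $\cS$, its gradient $\nabla\phi$ does not vanish in $\Theta$, and for all $t\ge0$ and $\xi\in\Sigma(0)$,
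\begin{equation}\label{grad}
\begin{aligned}
&|\nabla\phi(t,X(t,0,\xi))|=|\nabla\phi^0(\xi)| &&\mbox{if }R=R_1,\\
&\beta-\alpha\le|\nabla\phi(t,X(t,0,\xi))|\le\beta+\alpha\quad &&\mbox{if }R=R_2.
\end{aligned}
\end{equation}
\end{Thm}

\begin{proof}
{\bf Step 1: characteristics on the interface.} The last equation of \eqref{char} gives
\begin{equation}\label{z}
z(t,\xi)=\phi^0(\xi)E(t,\xi),\qquad E:=\exp\int_0^t(R-p\cdot R_p)\,ds>0 .
\end{equation}
Let $\xi\in\Sigma(0)$. Then $z\equiv0$, so that
\[
x(t,\xi)=X(t,0,\xi),\qquad \frac{d}{dt}\log|p|=R-R_1 .
\]
If $R=R_1$, then $|p|$ is constant. If $R=R_2$, the derivative is negative when $|p|>\beta+\alpha$ and positive when $|p|<\beta-\alpha$, so $|p|$ stays in $[\beta-\alpha,\beta+\alpha]$. In both cases the solution exists for all $t\ge0$. Thus $M:=[0,\infty)\times\Sigma(0)\subset D$ and $F(M)=\cS$.

{\bf Step 2: $DF$ is invertible on $M$.} Let $(t,\xi)\in M$ and $D_\xi x(t,\xi)h=0$. Since $\phi^0(\xi)=0$, formula \eqref{z} and the strip condition give
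\[
E\,\nabla\phi^0(\xi)\cdot h=\nabla_\xi z\cdot h=p\cdot(D_\xi x\,h)=0 .
\]
So $h$ is tangent to $\Sigma(0)$. The maps $x(t,\cdot)$ and $X(t,0,\cdot)$ agree on $\Sigma(0)$, hence $D_\xi X(t,0,\xi)h=0$, and therefore $h=0$.

{\bf Step 3: $F$ is injective near $M$.} For each $a\in M$, Step 2 provides $r_a>0$ such that $F$ is a diffeomorphism on the open ball $B(a,3r_a)\subset D$. The continuous map $G(t,\xi):=(t,X(0,t,x(t,\xi)))$ fixes every point of $M$. Hence
\[
U_0:=\bigcup_{a\in M}\{b\in B(a,r_a)\mid G(b)\in B(a,r_a)\}
\]
is an open set containing $M$. Suppose that $F(b)=F(b')$, where $b$ and $b'$ lie in the sets indexed by $a$ and $a'$, and say $r_{a'}\le r_a$. Then $G(b)=G(b')$, so
\[
|b'-a|\le|b'-a'|+|a'-G(b')|+|G(b)-a|<3r_a .
\]
Both points lie in $B(a,3r_a)$, and thus $b=b'$.

Now apply Lemma \ref{L1}(b). Since $M\subset U$, the set $\Theta$ is a tubular neighborhood. The zero set of $\phi$ is $\cS$ by \eqref{z}, and the assertions on $\nabla\phi=p\circ F^{-1}$ follow from $p\neq0$ and Step 1.
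\end{proof}

\section{Viscosity solution on all of $\Omega$}

Following \cite{BFS}, we replace $R$ by
\[
\hat R(t,x,p):=\eta(t,x)\,\zeta(|p|)\,R(t,x,p)
\]
with smooth cut-off functions taking values in $[0,1]$. The function $\eta$ equals $1$ near $\cS$ and $0$ near $[0,\infty)\times\p\Omega$. For $R_1$, the function $\zeta$ equals $1$ on $[\frac23,\frac43]$ and is supported in $[\frac13,\frac53]$. For $R_2$, it equals $1$ on $[0,2(\beta+\alpha)]$ and vanishes beyond $3(\beta+\alpha)$. By (H3), $\hat R$ has the following properties:
\begin{itemize}
\item[(R)] $\hat R$ is continuous on $[0,\infty)\times\bar\Omega\times\R^3$, it vanishes when $x\in\p\Omega$ or $|p|$ exceeds a fixed constant, $|\hat R|\le V_0$ for a constant $V_0$, and the Lipschitz constant $\ell(t,x)$ of $\hat R(t,x,\cdot)$ is bounded.
\end{itemize}
Our arguments on an interval $[0,T]$ use $\hat R$ only for $t\le T$, so they also cover the finite-time cut-off of \cite{BFS}. The problem is
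\begin{equation}\label{HJ}
\left\{
\begin{aligned}
\cL u&=u\,\hat R(t,x,\nabla u)\quad&&\mbox{in }(0,T)\times\Omega,\\
u&=f&&\mbox{where $t=0$ or $x\in\p\Omega$}.
\end{aligned}
\right.
\end{equation}

Let $u$ be locally bounded, with upper and lower semicontinuous envelopes $u^*$ and $u_*$. It is a {\it viscosity subsolution} of the equation if $\cL\varphi\le u^*\hat R(t,x,\nabla\varphi)$ at every local maximum of $u^*-\varphi$ in $(0,T)\times\Omega$, for all $\varphi\in C^1$. It is a {\it supersolution} if $\cL\varphi\ge u_*\hat R(t,x,\nabla\varphi)$ at every local minimum of $u_*-\varphi$, and a {\it solution} if it is both.

\subsection{Existence and uniqueness}

In this subsection $\phi^0$ need only be continuous on $\bar\Omega$. Apart from (R), we use only that $v\in C^1([0,\infty)\times\Omega)$ and that its flow is continuous on $\bar\Omega$ and preserves $\Omega$ and $\p\Omega$.

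We rely on the same two standard tools as \cite{BFS}. The first is Perron's method \cite[Theorem 3.1]{Is}: for a first order equation with continuous Hamiltonian on an open set, if $\rho_-\le\rho_+$ are a continuous subsolution and a continuous supersolution, then there is a possibly discontinuous viscosity solution $u$ with $\rho_-\le u\le\rho_+$. The second is the comparison principle (cf.\ \cite[Theorem 8.2]{CIL}), which is proved in Appendix 2 in the following form.
\begin{itemize}
\item[(C)] {\it Let $T<\infty$. Let $u$ be an upper semicontinuous subsolution and $w$ a lower semicontinuous supersolution, both bounded on $[0,T]\times\bar\Omega$. If $u\le w$ where $t=0$ or $x\in\p\Omega$, then $u\le w$ on $[0,T)\times\bar\Omega$.}
\end{itemize}

\begin{Thm}\label{T2}
For $0<T\le\infty$, problem \eqref{HJ} has exactly one viscosity solution $u\in C^0([0,T)\times\bar\Omega)$. Moreover, $\{x\in\Omega\mid u(t,x)=0\}=\Sigma(t)$ for $0\le t<T$.
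\end{Thm}

\begin{proof}
Uniqueness follows from (C) on shorter intervals, so it suffices to prove existence for $T<\infty$. Put
\[
k(t,x):=\max_p|\hat R(t,x,p)|,\qquad A(t,x):=\int_0^tk(s,X(s,t,x))\,ds,
\]
\[
\rho_-:=\min\{fe^{A},fe^{-A}\},\qquad \rho_+:=\max\{fe^{A},fe^{-A}\}.
\]
These functions are continuous on $[0,T]\times\bar\Omega$. Where $t=0$ or $x\in\p\Omega$ we have $A=0$, and so $\rho_-=\rho_+=f$.

Along a particle path, $f$ is constant and $A$ has derivative $k$. Hence $\rho_\pm$ has derivative $\pm k|\rho_\pm|$ along it. If $\rho_\pm-\varphi$ has a local extremum at an interior point, then differentiating along the path through that point gives
\[
\cL\varphi=\pm k|\rho_\pm|.
\]
Since $|\hat R|\le k$, it follows that $\rho_-$ is a subsolution and $\rho_+$ is a supersolution.

Perron's method yields a solution $u$ with $\rho_-\le u_*\le u^*\le\rho_+$, where the envelopes are taken on $[0,T]\times\bar\Omega$. By (C), $u^*\le u_*$ for $t<T$. So $u$ is continuous there and takes the prescribed data. Finally, $\rho_-$ and $\rho_+$ have the sign of $f$ at every point, and hence so does $u$.
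\end{proof}

\subsection{Smoothness near the level-set}

Let $u$ be the solution of Theorem \ref{T2} with $T=\infty$.

\begin{Thm}\label{T3}
{\rm(a)} Let $0<T<\infty$, let $N$ be relatively open in $[0,T]\times\Omega$, and let $\phi\in C^1(N)$ satisfy $\cL\phi=\phi\hat R(t,x,\nabla\phi)$, $\nabla\phi\ne0$ and $\phi(0,\cdot)=\phi^0$. Suppose that $\mu$ and $m>0$ are such that
\[
\Gamma:=\{(t,x)\in N\mid e^{\mu t}|\phi(t,x)|\le m\}\mbox{ is compact},\qquad \mu\ge V_0+\ell|\nabla\phi|\ \mbox{ on }\Gamma .
\]
Then $u=\phi$ on $\Gamma$.

{\rm(b)} In the setting of Theorem \ref{T1}, let $\phi^0\in C^2(\Omega)\cap C^0(\bar\Omega)$ and let $\Sigma(0)$ be compact. If $R=R_1$, assume also that $\frac23<|\nabla\phi^0|<\frac43$ on $\Sigma(0)$. Then $u$ coincides with the $C^2$-solution $\phi$ on a tubular neighborhood.
\end{Thm}

\noindent{\bf Remark.} Part (a) covers the sets $\Gamma_T$ of \cite[Theorem 3.2]{BFS}. They have the above form with $\mu>V_0+C\sup e^{-V_0t}|\nabla\phi|$, where the constant $C$ used there satisfies $C\ge e^{V_0t}\ell(t,x)$.

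\begin{proof}
(a) Put $g:=e^{2\mu t}\phi^2$. On $\Gamma$, the equation for $\phi$ gives
\[
\cL g=2(\mu+\hat R)g\ge2\ell|\nabla\phi|\,g=\ell|\phi||\nabla g| .
\]
On the set $O:=\{(t,x)\in N\mid t<T,\ g<m^2\}$ define
\[
\psi:=\frac{e^{V_0t}}{(T-t)(m^2-g)}>0 .
\]
Since $\nabla\psi=\psi\nabla g/(m^2-g)$, we obtain
\begin{equation}\label{strict}
\cL\psi=\Big(V_0+\frac1{T-t}+\frac{\cL g}{m^2-g}\Big)\psi>V_0\psi+\ell|\phi||\nabla\psi|\quad\mbox{in }O.
\end{equation}

The function $(u-\phi)/\psi$ extends continuously to the compact set $\Gamma$, and it vanishes on $\Gamma\setminus O$ and at $t=0$. Let $\lambda$ be one of its values of largest modulus, and suppose that $\lambda\ne0$. Then $\lambda$ is attained at a point of $O$ with $t>0$. At this point $\phi+\lambda\psi$ touches $u$ from above if $\lambda>0$, and from below if $\lambda<0$. Write the corresponding viscosity inequality, subtract the equation for $\phi$, and divide by $\lambda$. For either sign of $\lambda$ we find, with $q:=\nabla\phi+\lambda\nabla\psi$,
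\[
\cL\psi\le\psi\hat R(t,x,q)+\frac{\phi}{\lambda}\big(\hat R(t,x,q)-\hat R(t,x,\nabla\phi)\big)\le V_0\psi+\ell|\phi||\nabla\psi| .
\]
This contradicts \eqref{strict}. Hence $u=\phi$ on $O$, and $O$ is dense in $\Gamma$ because $\nabla\phi\ne0$.

(b) By \eqref{grad}, $\eta(t,x)\zeta(|\nabla\phi|)=1$ near $\cS$. Fix $T>0$. The compact set $\cS\cap([0,T]\times\Omega)$ has a relatively open neighborhood $N$ in $[0,T]\times\Omega$ on which this identity holds and whose closure is a compact subset of $\Theta$. The function $\phi$ has no zero on $\bar N\setminus N$. So the hypotheses of (a) hold with
\[
\mu:=V_0+\sup_N\ell|\nabla\phi|,\qquad 0<m<\min_{\bar N\setminus N}|\phi| .
\]
The resulting set $O$ is relatively open in $[0,\infty)\times\Omega$ and contains $\cS\cap([0,T)\times\Omega)$. The union of these sets over all $T$ is a tubular neighborhood on which $u=\phi$.
\end{proof}

\section*{Appendix 1: proof of Lemma \ref{L1}}

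(a) Write $\delta:=\p/\p\xi_i$. From $z'=p\cdot x'-H$ and \eqref{char} we get
\begin{align*}
(\delta z)'&=p\cdot(\delta x)'-H_x\cdot\delta x-H_z\,\delta z,\\
(p\cdot\delta x)'&=p\cdot(\delta x)'-H_x\cdot\delta x-H_z\,p\cdot\delta x .
\end{align*}
Thus $\omega:=\delta z-p\cdot\delta x$ solves $\omega'=-H_z\omega$ with $\omega(0)=0$, and so $\omega\equiv0$.

(b) The set $U$ is relatively open in $[0,\infty)\times\Omega$ because $[0,t]$ is compact. So is $\Theta$, since $F|_{U_0}$ is a diffeomorphism that preserves $t$. Differentiating $\phi(t,x(t,\xi))=z(t,\xi)$ in $\xi$ and using (a) gives $\nabla\phi=p\circ F^{-1}$. Differentiating it in $t$ then gives $\p_t\phi=z'-p\cdot x'=-H(t,x,\nabla\phi,\phi)$. Hence $\phi$ solves \eqref{mod}. The first formula shows that $\nabla\phi\in C^1(\Theta)$, and the second that $\p_t\phi\in C^1(\Theta)$.

Let $\tilde\phi$ be any $C^2$-solution on $\Theta$, and let $(t_1,\xi)\in U$. Solve $\tilde x'=H_p(t,\tilde x,\nabla\tilde\phi,\tilde\phi)$, $\tilde x(0)=\xi$, in the part of $\Theta$ where $\nabla\tilde\phi\ne0$. By the equation and its $x$-derivative, $(\tilde x,\nabla\tilde\phi,\tilde\phi)$ solves \eqref{char} along this curve. It therefore equals $(x,p,z)(\cdot,\xi)$ as long as it exists. It exists up to $t_1$, because $F(t,\xi)\in\Theta$ and $p(t,\xi)\ne0$ for $0\le t\le t_1$. Hence $\tilde\phi(F(t_1,\xi))=z(t_1,\xi)$. \qed

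\section*{Appendix 2: proof of the comparison principle (C)}

Put $Q:=[0,T]\times\bar\Omega$ and $\chi(t):=e^{V_0t}/(T-t)$, with $\chi(T)=+\infty$. If (C) fails, then $\lambda:=\max_Q(u-w)/\chi>0$. For $\ep>0$, let $y=(t,x)$ and $\tilde y=(\tilde t,\tilde x)$ maximize
\[
u(y)-w(\tilde y)-\lambda\chi(t)-\frac{|y-\tilde y|^2}{2\ep}
\]
over $Q\times Q$. The maximum is nonnegative. Since $u$ and $w$ are bounded, $y$ and $\tilde y$ converge, along a sequence $\ep\to0$, to a common point $y_0=(t_0,x_0)$ with $t_0<T$. By semicontinuity,
\[
\limsup\big(u(y)-w(\tilde y)-\lambda\chi(t)\big)\le u(y_0)-w(y_0)-\lambda\chi(t_0)\le0 .
\]
It follows that $|y-\tilde y|^2/\ep\to0$ and $u(y)-w(\tilde y)\to\lambda\chi(t_0)=u(y_0)-w(y_0)>0$. In particular, $y_0\in(0,T)\times\Omega$. For small $\ep$, subtracting the viscosity inequalities at $y$ and $\tilde y$ gives, with $q:=(x-\tilde x)/\ep$,
\[
\lambda\chi'(t)\le|v(y)-v(\tilde y)||q|+V_0|u(y)-w(\tilde y)|+|w(\tilde y)||\hat R(y,q)-\hat R(\tilde y,q)| .
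\]
The first term on the right tends to $0$ because $v$ is Lipschitz near $y_0$. The last tends to $0$ because $\hat R$ is uniformly continuous on $Q\times\R^3$. Hence $\chi'(t_0)\le V_0\chi(t_0)$, which is false. \qed

\end{document}
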